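# A counting proof that Baudisch's closure is finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudisch proved that in an ℵ₀-categorical alternating bilinear map with few relations, every definable selfsufficient subspace has finite index in its combinatorial closure. We give a short proof using only linear algebra and the Ryll-Nardzewski theorem. An n-dimensional piece of the closure carries $p^{n(n-1)/2}$ bivectors, while ℵ₀-categoricity allows only $p^{O(n)}$.

## 1. The theorem

Let $\beta:M\times M\to W$ be an alternating bilinear map of $\mathbb F_p$-vector spaces, and let $\pi:\Lambda^2M\to W$ be the induced linear map. For a subspace $X\le M$ put $N(X)=\Lambda^2X\cap\ker\pi$. We assume that $\beta$ has *few relations*: for a fixed integer $k\ge1$,
$$\delta(A):=k\dim A-\dim N(A)\ \ge\ 0\qquad\text{for all finite }A\le M.$$

For finite $A\le M$, let $d(A)$ be the least value of $\delta(B)$ over all finite subspaces $B\supseteq A$. Call $A$ *selfsufficient* if $\delta(A)=d(A)$. The *closure* of $A$ is
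$$\operatorname{cl}(A)=\{a: d(A+\langle a\rangle)=d(A)\}=\bigcup\{B: A\le B,\ B\text{ finite},\ \delta(B)=d(A)\}.$$
An infinite subspace $H$ is *selfsufficient* if each of its finite subsets lies in a finite selfsufficient subspace contained in $H$. Its closure $\operatorname{cl}(H)$ is the union of the sets $\operatorname{cl}(A)$ for finite $A\le H$.

These are the notions of [1], with $\delta=k\delta_k$ and $\operatorname{cl}=\operatorname{cl}_k$ (see Remark 1).

**Theorem** (Baudisch [1, Theorem 6.1 and Corollary 6.2]). *Let $\langle M,W,\beta\rangle$ be ℵ₀-categorical with few relations. Let $H\le M$ be selfsufficient and definable over a finite set $P$. Then $\operatorname{cl}(H)$ is a $P$-definable subspace, $\operatorname{cl}(H)/H$ is finite, and $\operatorname{cl}(H)\subseteq\operatorname{acl}(H)$. Moreover, for every finite $A\le M$, the set $\operatorname{cl}(A)$ is finite and contained in $\operatorname{acl}(A)$.*

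### Previous work

The theorem was motivated by the conjecture of Baur, Cherlin and Macintyre [3] that ℵ₀-categorical stable groups are abelian-by-finite. The predimension $\delta$ comes from Baudisch's adaptation [2] of Hrushovski's method [5].

The only earlier proof I know is the one in [1]. It builds the closure as a tower of minimal extensions and reduces to showing that each stage has finitely many of them. Assuming otherwise, it extracts infinitely many independent minimal extensions of one isomorphism type. It then distinguishes the types of explicit elements of $W$, using a rank lemma and a calculation with basic commutators in specially adapted bases. Later results on ℵ₀-categorical bilinear maps, such as that of Dobrowolski and Wagner [4], need tameness hypotheses (there, finite burden) that are not assumed here.

### What is new

We bound all extensions of relative predimension zero at once, by counting. This removes the minimal extensions, the tower, the independent family, the rank lemma and the commutator calculation. It also proves finiteness under a weaker hypothesis (Remark 2).

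The two preparatory lemmas are standard predimension facts (compare the end of §3 and Lemma 5.2 in [1]), and we prove them in full. Applying ℵ₀-categoricity to elements of $W$ is Baudisch's idea. The count adapts the classical way of showing that elements of a derived subgroup need not be short products of commutators (see, for example, [6]).

## 2. Tight extensions

For subspaces $X,Y\le M$ we have
$$\Lambda^2X\cap\Lambda^2Y=\Lambda^2(X\cap Y),\qquad\text{hence}\qquad N(X)\cap N(Y)=N(X\cap Y).\tag{1}$$
To see this, take a basis of $X+Y$ containing bases of $X\cap Y$, $X$ and $Y$.

Fix a selfsufficient subspace $H$. An *extension* is a subspace $K$ with $H\le K\le M$ and $K/H$ finite. Put
$$\delta(K/H)=k\dim(K/H)-\dim\big(N(K)/N(H)\big),$$
and call $K$ *tight* if $\delta(K/H)=0$. In particular, $H$ is tight. The first lemma translates the definition of $\operatorname{cl}(H)$ into these terms.

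**Lemma 1.** *Let $K$ be an extension.*

(a) *If $B$ is a finite subspace with $H+B=K$, then $\delta(K/H)\le\delta(B)-\delta(B\cap H)$.*

(b) *Every finite subset of $K$ lies in such a $B$ for which equality holds and $B\cap H$ is selfsufficient. In particular, $\delta(K/H)\ge0$.*

(c) *$\operatorname{cl}(H)$ is the union of the tight extensions.*

*Proof.* (a) We have $B/(B\cap H)\cong K/H$, and the natural map $N(B)/N(B\cap H)\to N(K)/N(H)$ is injective by (1). This gives the inequality, with equality when the map is onto.

(b) Write $K=H\oplus F$, and consider the spaces $B=A\oplus F$ with $A\le H$ finite and selfsufficient. Every finite subset of $K$ lies in one of them, so every finite subset of $N(K)$ lies in some $N(B)$. Since $\delta(B)\ge\delta(A)$, the image of $N(B)$ in $N(K)/N(H)$ has dimension at most $k\dim F$. Thus $N(K)/N(H)$ is finite, and the map in (a) is onto once $A$ is large enough.

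(c) Let $a\in\operatorname{cl}(A)$ with $A\le H$ finite. Then $a$ lies in a finite $B\supseteq A$ with $\delta(B)=d(A)\le\delta(B\cap H)$. By (a) and (b), $H+B$ is tight.

Conversely, let $a$ lie in a tight $K$. Choose $B\ni a$ as in (b), with $B\supseteq H$ if $H$ is finite. Then $\delta(B)=\delta(B\cap H)=d(B\cap H)$, so $a\in\operatorname{cl}(B\cap H)\subseteq\operatorname{cl}(H)$. ∎

**Lemma 2.** *If $K$ and $L$ are tight, then $K+L$ is tight and $N(K+L)=N(K)+N(L)$.*

*Proof.* By (1) and the dimension formula for a sum of subspaces, any two extensions satisfy
$$\delta(K/H)+\delta(L/H)=\delta\big((K+L)/H\big)+\delta\big((K\cap L)/H\big)+\dim\frac{N(K+L)}{N(K)+N(L)}.\tag{2}$$
Here the left side is zero and the three terms on the right are nonnegative, so all three vanish. ∎

## 3. Proof of the theorem

By the Ryll-Nardzewski theorem, each sort of an ℵ₀-categorical structure has only finitely many subsets definable over a given finite set. In particular, any union of such subsets is definable over the same set.

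**Step 1: a uniform bound.** Let $W_m$ be the union of the sets $\pi(\Lambda^2L)$ over all tight $L$ with $\dim(L/H)\le m$. By Lemma 1(a) and (b), $w\in W_m$ if and only if there is a finite $B\le M$ with
$$\delta(B)=\delta(B\cap H),\qquad \dim\big(B/(B\cap H)\big)\le m,\qquad w\in\pi(\Lambda^2B).$$
For each fixed value of $\dim B$, this is a first-order condition on $w$ over $P$, since we can quantify over a basis of $B$ and the field is finite. So each $W_m$ is $P$-definable, and the chain $W_0\subseteq W_1\subseteq\cdots$ is constant from some $W_s$ on.

**Step 2: counting.** Let $K$ be tight, and put $V=K/H$ and $n=\dim V$. We claim that
$$n\le 2k+4s+1.\tag{3}$$

Let $t\in\Lambda^2K$. By Step 1 there are a tight $L$ with $\dim(L/H)\le s$ and some $u\in\Lambda^2L$ with $\pi(t)=\pi(u)$. By Lemma 2, $t-u=r+r'$ with $r\in N(K)$ and $r'\in N(L)$. Hence
$$t-r=u+r'\in\Lambda^2K\cap\Lambda^2L=\Lambda^2(K\cap L).$$
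Apply the natural surjection $q:\Lambda^2K\to\Lambda^2V$. The image of $K\cap L$ in $V$ is spanned by $s$ vectors $x_1,\dots,x_s$, so
$$q(t)=q(r)+x_1\wedge y_1+\dots+x_s\wedge y_s\qquad\text{for some }y_1,\dots,y_s\in V.$$

As $t$ varies, the left side takes all $p^{n(n-1)/2}$ values in $\Lambda^2V$. On the right there are at most $p^{kn}$ possibilities for $q(r)$, because $q$ kills $N(H)$ and $\dim(N(K)/N(H))=kn$. There are at most $p^{2sn}$ possibilities for the $x_i$ and $y_i$. Therefore
$$\frac{n(n-1)}2\le kn+2sn,$$
which gives (3).

By (3), there is a tight $K$ with $\dim(K/H)$ maximal. It contains every tight extension by Lemma 2, so it equals $\operatorname{cl}(H)$ by Lemma 1(c). Thus $\operatorname{cl}(H)$ is a subspace and $\operatorname{cl}(H)/H$ is finite.

**The remaining assertions.** By Lemma 1, $\operatorname{cl}(H)$ is the union of the finite subspaces $B$ with $\delta(B)=\delta(B\cap H)$. It is therefore $P$-definable, as in Step 1.

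In the same way, for any finite $A\le M$, the union defining $\operatorname{cl}(A)$ is $A$-definable. Choose a finite $H'\supseteq A$ with $\delta(H')=d(A)$. Then $H'$ is selfsufficient and definable, so $\operatorname{cl}(H')$ is finite. The proof of Lemma 1(c), applied to $H'$, shows that $\operatorname{cl}(A)\subseteq\operatorname{cl}(H')$. So $\operatorname{cl}(A)$ is finite and lies in $\operatorname{acl}(A)$. Taking the union over finite $A\le H$ gives $\operatorname{cl}(H)\subseteq\operatorname{acl}(H)$. ∎

## 4. Remarks

**1. Agreement with the definitions in [1].** Up to the factor $k$, Baudisch defines $d(A)$ as $\delta(CSS(A))$, where $CSS(A)$ is the intersection of the finite selfsufficient subspaces containing $A$. This equals our $d(A)$.

Indeed, take a finite $B\supseteq A$ of least dimension with $\delta(B)=d(A)$. Then $B$ is selfsufficient. If $S\supseteq A$ is finite and selfsufficient, then (2) with $H=0$ gives
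$$\delta(B\cap S)\le\delta(B)+\delta(S)-\delta(B+S)\le\delta(B).$$
So $B\subseteq S$ by minimality, and $B=CSS(A)$.

**2. A weaker hypothesis suffices.** The finiteness of $\operatorname{cl}(H)/H$ used ℵ₀-categoricity and the definability of $H$ only to make the chain $(W_m)$ stabilize. Each $W_m$ is invariant under the group $G$ of automorphisms that fix $H$ setwise. Hence, in any alternating bilinear map over $\mathbb F_p$ with few relations, $\operatorname{cl}(H)/H$ is finite whenever $H$ is selfsufficient and $G$ has finitely many orbits on $W$. No assumption about orbits on $M$ or on tuples is needed.
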